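\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AD}{\hat{A}\bigl(\n^{M/B}\bigr)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\loc}{loc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
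\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Eigensections and $\tilde\eta$-forms]{Eigensections of the Bismut
superconnection and $\tilde{\eta}$-forms at a simple eigenvalue crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By constructing an eigensection of the Bismut superconnection, we give a short
proof of Wittmann's large time limit and transgression formula for families of
Dirac operators on odd dimensional fibres with a simple eigenvalue passing
transversally through zero.
\end{abstract}
\maketitle
\tableofcontents
\parindent 0pt
\parskip 3pt

For a family $D$ of twisted Dirac operators along the closed spin fibres of a
bundle $\pi\colon M\to B$, the index theorem of Atiyah and Singer \cite{AS}
expresses the Chern character of the index as a fibre integral of
characteristic classes. If the fibres have even dimension and the kernels form
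a vector bundle, the $\tilde\eta$-form of Bismut and Cheeger \cite{BC} lifts
this to an identity of differential forms \cite[Theorem 10.32]{BGV},
\[
d\tilde\eta=\int_{M/B}\AD\ch\bigl(L,\n^L\bigr)-\ch\bigl(\ker D^+\ominus\ker D^-\bigr),
\]
where $L$ is the twisting bundle.

For odd dimensional fibres the kernels can only form a bundle if the index in
$K^1(B)$ is zero \cite[Theorem 4.1]{Ebert}, so one has to let eigenvalues pass
through zero. A.~Wittmann \cite{W} treated the case in which a single simple
eigenvalue does so transversally (Assumption \ref{ass}). Then $D$ fails to be
invertible exactly on a hypersurface $i\colon B_0\hookrightarrow B$, where
$\ker D$ is a line bundle with a projected connection $\n^{\ker}$. The present
article gives a new proof of her two theorems.

\begin{theorem}[{\cite{W}}]\label{thmA}
The Bismut superconnection $\A_t$ satisfies, in the sense of currents,
\[
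\lim_{t\to\infty}\frac{1}{\sqrt\pi}\tr^{\odd}\bigl(\exp(-\A_t^2)\bigr)
=-\delta_{B_0}\tr\bigl(\exp\bigl(-(\n^{\ker})^2\bigr)\bigr).
\]
On test forms $\omega$ supported in a fixed compact set the error is at most
$Ct^{-1/2}\|\omega\|_{C^1}$.
\end{theorem}

The factor $\sqrt\pi$ is the one in the body of \cite{W}. The finer
$C^\ell$-estimates given there are part of Theorem \ref{limit}. For bundles of
finite rank, limits of this kind were computed by J.-M.~Bismut \cite{B90} and
D.~Cibotaru \cite{Cib}.

\begin{theorem}[{\cite{W}, cf. \cite[Theorem 4.95]{BC}}]\label{thmB}
The integral in
\[
\tilde\eta=\frac1{\sqrt\pi}\sum_k(2\pi\ii)^{-k}\left[\int_0^\infty
\tr^{\ev}\Bigl(\frac{d\A_t}{dt}\exp(-\A_t^2)\Bigr)dt\right]_{[2k]}
\]
converges absolutely at every point of $B$ and in $L^1_{\loc}$, and as currents
\begin{equation}\label{deta}
d\tilde\eta=\int_{M/B}\AD\ch\bigl(L,\n^L\bigr)
+\delta_{B_0}\ch\bigl(\ker D\to B_0,\n^{\ker}\bigr).
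\end{equation}
The form $\tilde\eta$ is smooth on $B\setminus B_0$ and extends smoothly to
$B_0$ from either side, and $i^*\tilde\eta$ is smooth.
\end{theorem}

The proof in \cite{W} adapts \cite[Theorem 3.2]{B90}. It stretches the normal
direction of $B_0$ and compares the resolvent of $\A_t^2$ with that of a model
operator, block by block, using Sobolev and Schatten norms along three families
of contours. We need no resolvent estimates. Instead we solve the equation
\[
\A_1u=u\,a
\]
for a form-valued section $u$ and a scalar $a$, by a finite recursion which does
not involve $t$ (Lemma \ref{eigen}). The line spanned by $u$ contributes the
Chern character form of the superconnection $d+a$ on a trivial line bundle, an
explicit Gaussian. On the quotient by this line the heat semigroup is a strict
contraction up to terms of positive degree, so it decays exponentially (Lemma
\ref{decay}). Both theorems then come down to integrals in one variable.

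The closest earlier argument is the proof of \cite[Theorem 9.19]{BGV}, which
goes back to N.~Berline and M.~Vergne \cite{BV}. There the kernel has constant
dimension and the curvature is brought into block diagonal form degree by
degree. A conjugation of the superconnection itself, again under a constant rank
hypothesis, appears in \cite[Proposition 5.6]{DUY}. Our recursion is a variant of
this idea, in the form of Rayleigh--Schr\"odertype perturbation theory for a
simple eigenvalue \cite[Chapter II]{Kato}. To pass from the Chern character to
$\tilde\eta$ we add a scaling parameter to the base, as is done in
\cite[Theorem 10.32]{BGV} and in \cite{W}.

Section \ref{prelim} lists the standard facts we use, none of which concerns
large times. Section \ref{example} computes the example of a line bundle, and
section \ref{general} reduces the general case to it.

\section{Families of Dirac operators and their superconnections}\label{prelim}

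Let $\pi\colon M\to B$ be a Riemannian fibre bundle with closed, oriented, odd
dimensional fibres and a horizontal distribution. The base is oriented, of
dimension $m$, and need not be compact. Let $V\to M$ be a vertical Dirac bundle
with fibrewise Dirac operator $D$. We write $\pi_*V$ for the bundle of fibrewise
smooth sections, $\n=\n^{\pi_*V}$ for its unitary connection and $T$ for the
curvature of the horizontal distribution, see \cite[Chapters 9, 10]{BGV}.

Clifford multiplication is meant to anticommute with one-forms on $B$. Following
Quillen \cite[\S5]{Q} we record this with an odd variable $\sigma$ which
anticommutes with one-forms and satisfies $\sigma^2=1$. Put
\[
\cC=\Omega^\bullet(B)\oplus\Omega^\bullet(B)\sigma,\qquad
\cM=\Gamma(B,\pi_*V)\otimes_{C^\infty(B)}\cC .
\]
\emph{Degree} always means form degree, whereas the parity of an element also
counts $\sigma$. Fibrewise operators act on the first factor of $\cM$. If they
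have coefficients in $\cC$, these act from the left, so all such operators
commute with right multiplication by $\cC$. We set
$d(\omega\sigma)=(d\omega)\sigma$ and extend $\n$ to $\cM$ by the Leibniz rule.
With $A=-c(T)/4$, the Bismut superconnection \cite{B86} is
\begin{equation}\label{super}
\A_t=\sqrt t\,\sigma D+\n+t^{-1/2}\sigma A,\qquad \A=\A_1 .
\end{equation}
It satisfies
\begin{equation}\label{leibniz}
\A(ua)=(\A u)a+u\,da\qquad\text{for even }u\in\cM\text{ and }a\in\cC .
\end{equation}

A smoothing operator $K$ with coefficients in $\cC$ has a fibrewise trace
$\tr K\in\cC$. Write $[\omega+\omega'\sigma]_\sigma=\omega'$ and
$\tr_\sigma K=[\tr K]_\sigma$. For even $K,K'$ we have
$\tr_\sigma(KK')=\tr_\sigma(K'K)$, because in each contributing term one of the
two coefficients is a form of even degree and hence central. The forms in the
introduction are
\begin{align*}
\alpha_t&:=\tr^{\odd}\bigl(\exp(-\A_t^2)\bigr)=\tr_\sigma e^{-\A_t^2},\\
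\beta_t&:=\tr^{\ev}\Bigl(\frac{d\A_t}{dt}\exp(-\A_t^2)\Bigr)
=\tr_\sigma\Bigl(\frac{d\A_t}{dt}e^{-\A_t^2}\Bigr).
\end{align*}
Let $\psi_t$ multiply forms of degree $k$ by $t^{-k/2}$. Then
$\A_t=\sqrt t\,\psi_t\A\psi_t^{-1}$, and so
\begin{equation}\label{scale}
\alpha_t=\psi_t\tr_\sigma e^{-t\A^2}.
\end{equation}

We call a superconnection \emph{admissible} if it has the shape \eqref{super},
where now $D$ may be any smooth family of self-adjoint first order differential
operators whose squares are generalized Laplacians for some vertical metric, and
$A$ any two-form on $B$ with values in the bundle endomorphisms of $V$. The
notation above and the next two facts apply to all of these.

\emph{Heat kernel} \cite[Chapter 9, Appendix 1]{BGV}. The curvature $\A^2$ is a
fibrewise differential operator with coefficients in $\cC$ and degree zero part
$D^2$. For $t>0$ the operator $e^{-t\A^2}$ has a kernel which is smooth in all
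variables, including $t$ and $b\in B$, and $w_t=e^{-t\A^2}w$ is the unique
solution of $(\del_t+\A^2)w_t=0$ with $w_0=w$. In particular these operators are
even, form a semigroup, and have degree zero part $e^{-tD^2}$.

\emph{Transgression} (\cite[(4.38)]{BC}, \cite[Lemma 10.31]{BGV}). We have
\begin{equation}\label{transgression}
d\int_{t_0}^{t_1}\beta_t\,dt=\alpha_{t_0}-\alpha_{t_1}.
\end{equation}
If $\A(s)$ depends on a real parameter, the superconnection $\A(s)+ds\,\del_s$
on the enlarged base has curvature $\A(s)^2+ds\,\A'(s)$, and Duhamel's formula
gives
\begin{equation}\label{ds}
\tr_\sigma e^{-(\A(s)+ds\,\del_s)^2}
=\tr_\sigma e^{-\A(s)^2}-ds\wedge\tr_\sigma\bigl(\A'(s)e^{-\A(s)^2}\bigr).
\end{equation}

\emph{Small times.} For the Bismut superconnection we quote the same two results
of local index theory as \cite{W}. They need no hypothesis on $\ker D$. By
\cite[Theorem 2.11]{BGS}, for compact $K\subset B$ and every $\ell$,
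\begin{equation}\label{small1}
\|\beta_t\|_{C^\ell(K)}\le Ct^{-1/2}\qquad(0<t\le1).
\end{equation}
If the vertical tangent bundle is spin with spinor bundle $\Sigma$ and
$V=\Sigma\otimes L$, then by \cite[Theorem 2.10]{BF}, in the conventions of
\cite{W} and locally uniformly on $B$,
\begin{equation}\label{small2}
\lim_{t\to0}\frac1{\sqrt\pi}\sum_k(2\pi\ii)^{-k}(\alpha_t)_{[2k+1]}
=\int_{M/B}\AD\ch\bigl(L,\n^L\bigr).
\end{equation}
Here $\ch(L,\n^L)=\tr\exp(-(\n^L)^2/2\pi\ii)$.

\begin{notation}
A family of smooth forms $\rho_t$ is $O(e^{-ct})$ on an open set $U$ if for each
compact $K\subset U$ and each $\ell$ there are $C,c>0$ with
$\|\rho_t\|_{C^\ell(K)}\le Ce^{-ct}$ for all $t\ge1$. This property is preserved
by $\psi_t$.
\end{notation}

\section{Example of a line bundle}\label{example}

We begin with the trivial line bundle in place of $\pi_*V$. A superconnection on
it is $d+a$ with an odd element
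\begin{equation}\label{a}
a=f\sigma+\theta+\varphi\sigma+(\text{terms of degree}\ge3)\in\cC,
\end{equation}
where $f$, $\theta$, $\varphi$ are forms of degree $0$, $1$, $2$. Its curvature
is $\mu=da+a^2$.

\begin{lemma}\label{line}
There are finitely many smooth forms $\gamma_j$, independent of $t$, with
\begin{equation}\label{gauss}
\psi_t\bigl[e^{-t\mu}\bigr]_\sigma=-e^{-tf^2}\sum_{j\ge0}t^{1/2-j}\gamma_j,
\qquad \gamma_0=df\wedge\exp(-d\theta-2f\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu$ is even, $\mu=\mu^{\ev}+\mu^{\odd}\sigma$ with
$\mu^{\ev}=\mu_0+\mu_2+\cdots$ and $\mu^{\odd}=\mu_1+\mu_3+\cdots$, where
$\mu_k$ is a $k$-form. From \eqref{a} and $\sigma\theta=-\theta\sigma$ we get
\[
\mu_0=f^2,\qquad\mu_1=df,\qquad\mu_2=d\theta+2f\varphi .
\]
The form $\mu^{\ev}$ is central and $(\mu^{\odd}\sigma)^2=0$, so
$[e^{-t\mu}]_\sigma=-t\mu^{\odd}\exp(-t\mu^{\ev})$. Applying $\psi_t$ gives
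\[
-e^{-tf^2}\bigl(t^{1/2}df+t^{-1/2}\mu_3+\cdots\bigr)\wedge
\exp\bigl(-\mu_2-t^{-1}\mu_4-\cdots\bigr),
\]
and the last exponential is a polynomial in $t^{-1}$.
\end{proof}

\section{A simple eigenvalue crossing zero}\label{general}

We return to the family of section \ref{prelim} and impose the hypothesis of
\cite{W}.

\begin{ass}\label{ass}
Every point of $B$ has a neighbourhood $U$ of one of two kinds. Either $D$ is
invertible over $U$, or there are $\kappa>0$ and a smooth function
$f\colon U\to(-\kappa,\kappa)$ with regular value $0$ such that, for all
$b\in U$, $\spec D_b\cap[-\kappa,\kappa]$ consists of the simple eigenvalue
$f(b)$.
\end{ass}

\begin{rem}\label{geometry}
Since $f(b)$ is the eigenvalue of least modulus, the local functions define one
function $f$ on an open neighbourhood $N$ of the closed hypersurface
$B_0=f^{-1}(0)$. We orient $B_0$ so that $df$, followed by the orientation of
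$B_0$, orients $B$. Currents act on compactly supported forms $\omega$ by
$\rho(\omega)=\int_B\rho\wedge\omega$ and
$(\delta_{B_0}\rho)(\omega)=\int_{B_0}\rho\wedge i^*\omega$.

The eigenspaces of $f$ form a smooth line bundle over $N$
\cite[Proposition 9.10]{BGV}. Wherever it is trivial, there is a smooth section
$u_0$ of norm one with
\begin{equation}\label{gap}
Du_0=fu_0,\qquad |\lambda|>|f(b)|\ \text{ for all eigenvalues $\lambda$ of $D_b$
on }u_0(b)^\perp .
\end{equation}
Let $p=\langle u_0,\cdot\,\rangle\colon\cM\to\cC$ be the $\cC$-linear extension
of the $L^2$-product with $u_0$. Put $P=u_0p$, $Q=1-P$ and $\theta=p(\n u_0)$.
Then $i^*\theta$ is the connection form of $\n^{\ker}=i^*(P\n P)$ in the frame
$u_0$, so its curvature is the two-form
\[
R:=(\n^{\ker})^2=i^*d\theta .
\]
\end{rem}

\begin{lemma}\label{eigen}
Let $\A$ be admissible and assume \eqref{gap} on an open set $U$. Over $U$ there
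are an even $u\in\cM$ with degree zero part $u_0$ and an odd
$a=f\sigma+\theta+(\text{terms of degree}\ge2)\in\cC$ such that
\[
\A u=ua,\qquad p(u)=1 .
\]
\end{lemma}

\begin{proof}
By \eqref{gap} both operators $D\pm f$ are invertible on $u_0^\perp$. Their
inverses preserve smooth sections: by ellipticity, $(D\pm f)Q+P$ is in a local
trivialization a smooth family of isomorphisms $H^{l+1}\to H^l$ of Sobolev
spaces, for every $l$.

We look for $u=\sum u_k$ and $a=\sum a_k$ with $u_k,a_k$ of degree $k$. In degree
zero the equation holds with $a_0=f\sigma$. Since $u_k\sigma=(-1)^k\sigma u_k$,
in degree $k\ge1$ it reads
\[
\sigma\bigl(D-(-1)^kf\bigr)u_k-u_0a_k=r_k,\qquad
r_k:=\sum_{0<j<k}u_{k-j}a_j-\n u_{k-1}-\sigma Au_{k-2},
\]
with $u_{-1}=0$. Inductively $r_k$ is known and odd, and we take
\[
a_k=-p(r_k),\qquad u_k=\bigl(D-(-1)^kf\bigr)^{-1}\sigma Qr_k .
\]
Then $a_k$ is odd, $u_k$ is even and $p(u_k)=0$. The first step gives
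$a_1=p(\n u_0)=\theta$, and the recursion ends at $k=m$.
\end{proof}

\begin{lemma}\label{decay}
Let $S_t$, $t>0$, be a semigroup of even smoothing operators with coefficients
in $\cC$ over an open set $U$, with kernels smooth in all variables. Suppose
that the degree zero part $G$ of $S_1$ has $L^2$-operator norm less than $1$ at
each point. Then $\tr_\sigma S_t=O(e^{-ct})$ on $U$.
\end{lemma}

\begin{proof}
Near $b_0\in U$ choose coordinates and trivialize $M$ and $V$, so that all
operators act on the $L^2$-space of the fibre over $b_0$. On a small closed ball
around $b_0$ we have $\|G\|\le q$ for some $0<q<1$. Write $S_1=G+E$ and $t=r+n$
with $1\le r<2$ and $n\ge0$ an integer. Then
\[
S_t=S_r(G+E)^n .
\]
Multiply out and apply $\ell$ coordinate derivatives. Since $E$ has positive
degree, products with more than $m$ factors $E$ vanish, so at most
$(n+1)^{m+\ell}$ terms remain. In each of them the first factor is $S_r$ or a
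derivative of it, which is uniformly bounded in trace norm because the kernel is
smooth. Of the other $n$ factors, all but at most $m+\ell$ equal $G$, and the
exceptions are uniformly bounded in operator norm. Hence the $C^\ell$-norm of
$\tr_\sigma S_t$ on the ball is at most $C(n+1)^{m+\ell}q^n$.
\end{proof}

\begin{prop}\label{expansion}
Let $\A$ be admissible. Where $D$ is invertible, $\alpha_t=O(e^{-ct})$. On an
open set where \eqref{gap} holds, there are a smooth two-form $\varphi$ and
finitely many smooth forms $\gamma_j$ with
\begin{equation}\label{alpha}
\alpha_t=-e^{-tf^2}\sum_{j\ge0}t^{1/2-j}\gamma_j+O(e^{-ct}),\qquad
\gamma_0=df\wedge\exp(-d\theta-2f\varphi).
\end{equation}
\end{prop}

\begin{proof}
Put $K_t=e^{-t\A^2}$. The first claim follows from \eqref{scale} and Lemma
\ref{decay} with $S_t=K_t$.

For the second, take $u$ and $a$ from Lemma \ref{eigen} and let $\mu=da+a^2$. By
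\eqref{leibniz} we have $\A^2u=\A(ua)=u\mu$, so uniqueness for the heat equation
gives
\[
K_tu=ue^{-t\mu}.
\]
For $w\in\cM$ the smoothing operator $wp\colon v\mapsto w\,p(v)$ has trace
$p(w)$. Let $\Pi=1-up$. Then $K_t(1-\Pi)=(ue^{-t\mu})p$. Because $p(u)=1$, this
operator has trace $e^{-t\mu}$, and $\Pi K_t(1-\Pi)=0$. The first of these facts
gives
\[
\tr_\sigma K_t=\bigl[e^{-t\mu}\bigr]_\sigma+\tr_\sigma(K_t\Pi)
=\bigl[e^{-t\mu}\bigr]_\sigma+\tr_\sigma(\Pi K_t).
\]
The second gives $\Pi K_s\Pi K_t=\Pi K_{s+t}$, so $S_t=\Pi K_t$ is a semigroup.
The degree zero part of $S_1$ is $Qe^{-D^2}$, which has norm less than $1$ by
\eqref{gap}. Thus $\tr_\sigma(\Pi K_t)=O(e^{-ct})$ by Lemma \ref{decay}. Now
apply $\psi_t$ and use \eqref{scale} and \eqref{gauss}.
\end{proof}

From here on $\A$ is the Bismut superconnection and Assumption \ref{ass} holds.
Let $W\subset B_0$ be open and relatively compact; if $B$ is compact one may take
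$W=B_0$. A \emph{tube} over $W$ is an embedding into $N$ of a neighbourhood of
$\overline W\times[-\eps,\eps]$ in $B_0\times\R$ which extends $i$ and satisfies
$f(x,y)=y$. For small $\eps$ the flow of $\grad f/|\grad f|^2$ provides one. With
$i_y(x)=(x,y)$, integration along the tube is
$\int_{-\eps}^\eps\rho=\int_{-\eps}^\eps i_y^*(\iota_{\del_y}\rho)\,dy$. The next
theorem contains Theorem \ref{thmA}.

\begin{theorem}\label{limit}
The following estimates hold for $t\ge1$, with constants independent of $t$ and
$\omega$.
\begin{enumerate}[(a)]
\item On $B\setminus B_0$ we have $\alpha_t=O(e^{-ct})$.
\item For every tube, every $\ell$ and all $\omega\in\Omega^\bullet(B)$,
\[
\left\|\int_{-\eps}^\eps\alpha_t\wedge\omega+\sqrt\pi\,e^{-R}\wedge i^*\omega
\right\|_{C^\ell(W)}\le Ct^{-1/2}\|\omega\|_{C^{\ell+1}(W\times[-\eps,\eps])}.
\]
\item For compact $K\subset B$ and all $\omega$ supported in $K$,
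\[
\left|\int_B\alpha_t\wedge\omega+\sqrt\pi\int_{B_0}e^{-R}\wedge i^*\omega\right|
\le Ct^{-1/2}\|\omega\|_{C^1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is in Proposition \ref{expansion}. Part (b) is local on $\overline W$,
so we may assume that $u_0$ exists on the tube and insert \eqref{alpha}. Since
$\int_\R e^{-ty^2}dy=\sqrt{\pi/t}$, the terms with $j\ge1$ and the remainder
contribute at most $Ct^{-1}\|\omega\|_{C^\ell}$. The term with $j=0$ is
\[
-\int_{-\eps}^\eps\sqrt t\,e^{-ty^2}h(y)\,dy,\qquad
h(y)=i_y^*\bigl(\exp(-d\theta-2y\varphi)\wedge\omega\bigr).
\]
Here $h(0)=e^{-R}\wedge i^*\omega$ and
$\|h(y)-h(0)\|_{C^\ell}\le C|y|\,\|\omega\|_{C^{\ell+1}}$. So (b) follows from
\[
\int_\R\sqrt t\,|y|\,e^{-ty^2}dy=t^{-1/2},\qquad
0\le\sqrt\pi-\int_{-\eps}^\eps\sqrt t\,e^{-ty^2}dy\le\sqrt\pi\,e^{-\eps^2t}.
\]
For (c) choose a tube with $W\supset K\cap B_0$ and a function $\chi$ with
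compact support in $W\times(-\eps,\eps)$ which equals $1$ near $K\cap B_0$. Apply
(b) with $\ell=0$ to $\chi\omega$ and integrate over $W$, and use (a) for
$(1-\chi)\omega$.
\end{proof}

\begin{rem}
In \cite{W} the estimates (a) and (b) are written with $\tr$ instead of
$\tr^{\odd}$. They remain true if the even part is included. Indeed, apply
Proposition \ref{expansion} to $\A+s\sigma+ds\,\del_s$ near $s=0$, with
eigenvalue $f+s$. By \eqref{ds} the coefficient of $ds$ at $s=0$ is
$-\sqrt t\,\tr^{\ev}(\exp(-\A_t^2))$. So this even part is $O(e^{-ct})$ off
$B_0$, and near $B_0$ it is $e^{-tf^2}$ times a polynomial in $t^{-1}$ with
smooth coefficients, up to $O(e^{-ct})$. It therefore contributes at most
$Ct^{-1/2}\|\omega\|_{C^\ell}$ to (b).
\end{rem}

\begin{prop}\label{integrable}
On $B\setminus B_0$ we have $\beta_t=O(e^{-ct})$. Near each point of $B_0$ there
are finitely many smooth forms $\xi_j$, with $i^*\xi_0=\frac12e^{-R}$, such that
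\begin{equation}\label{beta}
\beta_t=e^{-tf^2}\Bigl(t^{-1/2}f\,\xi_0+\sum_{j\ge1}t^{-1/2-j}\xi_j\Bigr)
+O(e^{-ct}).
\end{equation}
The function $\int_0^\infty|\beta_t|\,dt$ is locally bounded on $B$. In
particular $\beta_t$ is integrable over $K\times(0,\infty)$ for compact
$K\subset B$.
\end{prop}

\begin{proof}
Pull the family back to $B\times(0,\infty)$ and consider the admissible
superconnection $\widetilde\A=\A_s+ds\,\del_s$. Its Dirac operator $\sqrt sD$ is
invertible where $D$ is, and satisfies \eqref{gap} where $D$ does, with
eigenvalue $\sqrt sf$ and with $u_0$ and $\theta$ pulled back from $B$. We have
$\widetilde\A_t=\A_{st}+ds\,\del_s$, so \eqref{ds} gives
$\widetilde\alpha_t=\alpha_{st}-t\,ds\wedge\beta_{st}$ and hence
\[
\beta_t=-t^{-1}\,\iota_{\del_s}\widetilde\alpha_t\big|_{s=1}.
\]
Now apply Proposition \ref{expansion} to $\widetilde\A$. This proves the first
claim. Near $B_0$ the leading coefficient is
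$\widetilde\gamma_0=d(\sqrt sf)\wedge\exp(-d\theta-2\sqrt sf\widetilde\varphi)$.
Because $\iota_{\del_s}d\theta=0$, we get
$\iota_{\del_s}\widetilde\gamma_0|_{s=1}=f\xi_0$ with
\[
\xi_0=\Bigl(\tfrac12+2\,df\wedge\iota_{\del_s}\widetilde\varphi\Bigr)\wedge
\exp(-d\theta-2f\widetilde\varphi)\Big|_{s=1}.
\]
So $i^*\xi_0=\frac12e^{-R}$, and \eqref{beta} holds with
$\xi_j=\iota_{\del_s}\widetilde\gamma_j|_{s=1}$ for $j\ge1$. Local boundedness
follows from these estimates and \eqref{small1}, since $t^{-3/2}$ is integrable
on $[1,\infty)$ and $\int_0^\infty|f|\,t^{-1/2}e^{-tf^2}dt\le\sqrt\pi$.
\end{proof}

\begin{defn}
By Proposition \ref{integrable} the forms
\[
\hat\eta=\frac1{\sqrt\pi}\int_0^\infty\beta_t\,dt,\qquad
\tilde\eta=\sum_k(2\pi\ii)^{-k}\hat\eta_{[2k]}
\]
are defined at every point and locally bounded. They have even degree, so their
differentials as currents are given by $d\tilde\eta(\omega)=-\tilde\eta(d\omega)$,
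and likewise for $\hat\eta$.
\end{defn}

\begin{prop}\label{jump}
The form $\hat\eta$ is smooth on $B\setminus B_0$. Near each point of $B_0$ there
are smooth forms $\eta',\eta''$ such that, with $\sign(0)=0$,
\[
\hat\eta=\eta'+\sign(f)\,\eta'',\qquad i^*\eta''=\tfrac12e^{-R}.
\]
\end{prop}

\begin{proof}
The integral over $(0,1]$ is smooth by \eqref{small1}, and so is the integral
over $[1,\infty)$ of any term $O(e^{-ct})$. By Proposition \ref{integrable} this
proves the first claim, and near $B_0$ it leaves only
$\pi^{-1/2}\sum_{j\ge0}I_j(f)\xi_j$, where
\begin{align*}
I_0(y)&=\int_1^\infty y\,t^{-1/2}e^{-ty^2}dt
=\sqrt\pi\,\sign(y)-2\int_0^ye^{-v^2}dv,\\
I_j(y)&=\int_1^\infty t^{-1/2-j}e^{-ty^2}dt\qquad(j\ge1).
\end{align*}
Integration by parts gives $\frac12I_1=e^{-y^2}-yI_0$ and
$(j-\frac12)I_j=e^{-y^2}-y^2I_{j-1}$ for $j\ge2$. Hence every $I_j$ with $j\ge1$
is a smooth function plus $y\sign(y)$ times a smooth function. This gives the
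decomposition, with $\eta''-\xi_0$ a multiple of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{integrable} and dominated convergence, the integral defining
$\hat\eta$ converges absolutely at each point and in $L^1_{\loc}$. The smoothness
statements follow from Proposition \ref{jump}; in particular
$i^*\hat\eta=i^*\eta'$. So far no spin structure was needed. For
$V=\Sigma\otimes L$, let $t_0\to0$ and $t_1\to\infty$ in \eqref{transgression}.
Since $d$ is continuous on currents, Theorem \ref{limit}(c) yields
\[
d\hat\eta=\frac1{\sqrt\pi}\lim_{t\to0}\alpha_t+\delta_{B_0}e^{-R}.
\]
Multiply the part of degree $2k+1$ by $(2\pi\ii)^{-k}$ and sum over $k$. By
\eqref{small2} the first term becomes the fibre integral in \eqref{deta}. The
second becomes
$\delta_{B_0}e^{-R/2\pi\ii}=\delta_{B_0}\ch(\ker D\to B_0,\n^{\ker})$.
\end{proof}

\begin{thebibliography}{DUY26}

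\bibitem[AS71]{AS} M.~F. Atiyah, I.~M. Singer, \emph{The index of elliptic
operators IV}, Ann. of Math. 93 (1971), 119--138.

\bibitem[BC89]{BC} J.-M. Bismut, J. Cheeger, \emph{$\eta$-invariants and their
adiabatic limits}, J. Amer. Math. Soc. 2 (1989), 33--70.

\bibitem[BF86]{BF} J.-M. Bismut, D.~S. Freed, \emph{The analysis of elliptic
families II. Dirac operators, eta invariants, and the holonomy theorem}, Comm.
Math. Phys. 107 (1986), 103--163.

\bibitem[BGS88]{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion
and holomorphic determinant bundles II}, Comm. Math. Phys. 115 (1988), 79--126.

\bibitem[BGV92]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and
Dirac operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem[Bis86]{B86} J.-M. Bismut, \emph{The Atiyah--Singer index theorem for
families of Dirac operators: two heat equation proofs}, Invent. Math. 83 (1986),
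91--151.

\bibitem[Bis90]{B90} J.-M. Bismut, \emph{Superconnection currents and complex
immersions}, Invent. Math. 99 (1990), 59--113.

\bibitem[BV87]{BV} N. Berline, M. Vergne, \emph{A proof of Bismut local index
theorem for a family of Dirac operators}, Topology 26 (1987), 435--463.

\bibitem[Cib14]{Cib} D. Cibotaru, \emph{Vertical flows and a general currential
homotopy formula}, arXiv:1405.0952.

\bibitem[DUY26]{DUY} \emph{A Donaldson--Uhlenbeck--Yau correspondence for
objects of the derived category}, preprint, arXiv:2612.39564.

\bibitem[Ebe13]{Ebert} J. Ebert, \emph{A vanishing theorem for characteristic
classes of odd-dimensional manifold bundles}, J. Reine Angew. Math. 684 (2013),
1--29.

\bibitem[Kat66]{Kato} T. Kato, \emph{Perturbation theory for linear operators},
Grundlehren Math. Wiss. 132, Springer, 1966. (Chapter II treats the
Rayleigh--Schr\"odinger series meant in the introduction.)

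\bibitem[Qui85]{Q} D. Quillen, \emph{Superconnections and the Chern character},
Topology 24 (1985), 89--95.

\bibitem[Wit15]{W} A. Wittmann, \emph{Analytical index and eta forms for Dirac
operators with one-dimensional kernel over a hypersurface}, arXiv:1503.02002.

\end{thebibliography}

\end{document}
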